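\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{ex}{\bf Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A direct proof of quasiconvexity preservation]{A direct proof of quasiconvexity preservation for fully nonlinear nonlocal parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kagaya, Liu and Mitake that sublevel sets of positive, coercive viscosity solutions remain convex under a class of fully nonlinear parabolic equations with monotone nonlocal terms. The Crandall--Ishii lemma is applied once, to an auxiliary function in which the level is one of the variables and all parameters are fixed. No convex envelope or comparison principle is used, and fewer assumptions are needed. We also show by an example that the interval in the original concavity assumption must be corrected when the lower bound of the solution is less than one.
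\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{align}
&u_t+F\big(u,\nabla u,\nabla^2u,K\cap\{u(\cdot,t)<u(x,t)\}\big)=0
&&\text{in }\R^n\times(0,\infty),\label{E}\\
&u(\cdot,0)=u_0&&\text{in }\R^n.\label{initial}
\end{align}
The set $K\subset\R^n$ is compact, and $F$ is a real function on $\R\times(\R^n\setminus\{0\})\times\bS^n\times\cB_K$. We write $\bS^n$ for the symmetric $n\times n$ matrices with the operator norm, $\cB_K$ for the measurable subsets of $K$, and $m$ for Lebesgue measure. A function on $\R^n$ is \emph{quasiconvex} when its sublevel sets are convex.

Convexity preservation for nonlocal geometric evolutions of sets goes back to Cardaliaguet \cite{C}. Kagaya, Liu and Mitake \cite[Theorem 1.1]{KLM} showed that \eqref{E} preserves quasiconvexity for a class of operators that need not be geometric. Their companion note \cite{KLM2} treats first order equations with more general nonlocal terms. Our purpose is to give a simpler proof of the theorem in \cite{KLM}.

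We first list the assumptions, with the labels they have in \cite{KLM}.
\begin{enumerate}
\item[(F1)] $F(r,p,X,A)$ is nondecreasing in $r$ and nonincreasing in $X$.
\item[(F2)] For every $R>0$, $F$ is bounded on the set where $0<|p|\le R$ and $|X|\le R$.
\item[(F3)] $F$ is continuous, the distance in $\cB_K$ being $m(A_1\triangle A_2)$. For every $R>0$ there is a modulus $\omega_R$ such that, whenever $0<|p|\le R$,
\[
|F(r,p,X,A_1)-F(r,p,X,A_2)|\le\omega_R(m(A_1\triangle A_2)).
\]
\item[(F4)] $F(r,p,X,A)$ is nondecreasing in $A$ with respect to inclusion.
\item[(F6)] For some $\mu\in C(\R)$, we have $F(r,p,X,A)\to\mu(r)$ as $(p,X)\to(0,0)$, uniformly in $r$ and $A$.
\end{enumerate}
The missing item (F5) is a structure condition for the comparison principle, and we do not need it. As in \cite{KLM}, the solution is assumed to satisfy
\begin{align}
&u\ge c_0\quad\text{in $\R^n\times[0,\infty)$, for a constant $c_0>0$},\label{positive}\\
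&\lim_{R\to\infty}\ \inf_{|x|\ge R,\ t\le T}u(x,t)=\infty\quad\text{for each $T\ge0$},\label{coercive}\\
&|u(x,t)-u(y,t)|\le\omega_0(|x-y|)\quad\text{for $x,y\in\R^n$, $t\ge0$},\label{uc}
\end{align}
where $\omega_0$ is a modulus of continuity.

The last assumption concerns the equation for $u^q$. For $q>1$ and $\beta=1-1/q$, its operator is
\[
G_\beta(r,p,X,A)=q\,r^\beta F\Big(r^{1/q},\ \frac{p}{q r^{\beta}},\ \frac{1}{q r^{\beta}}\Big(X-\frac{\beta}{r}\,p\otimes p\Big),\ A\Big).
\]
\begin{enumerate}
\item[(F7)] For all large $q$, all $p\ne0$ and all $A\in\cB_K$, the function $G_\beta(\cdot,p,\cdot,A)$ is concave on $[c_0^{\,q},\infty)\times\bS^n$.
\end{enumerate}
In \cite{KLM} concavity of $r^\beta\mu(r^{1-\beta})$ is required as well, and the interval is printed as $[c_0,\infty)$. For $c_0\ge1$ the printed condition implies ours. For $c_0<1$ the interval has to be read as $[c_0^{\,q},\infty)$. Indeed, the proof in \cite{KLM} uses the concavity at $r=u^q$, and Example~\ref{ex:range} below shows that with the printed interval the conclusion is false for every $c_0\in(0,1)$.

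We use (F7) only through the following consequence, proved in Proposition~\ref{prop:concave}. It contains no exponent and involves one level at a time.
\begin{enumerate}
\item[(C)] For $s>c_0$, $p\ne0$ and $A\in\cB_K$, the function
\begin{equation}\label{f}
f(\tau,X)=\tau F(s,p/\tau,X/\tau,A)
\end{equation}
satisfies, for all $\tau_1,\tau_2>0$, $X_1,X_2\in\bS^n$ and $c\in\R$,
\begin{equation}\label{C}
\frac{f(\tau_1,X_1)+f(\tau_2,X_2)}2\le f\Big(\frac{\tau_1+\tau_2}2,\ \frac{X_1+X_2}2+c\,p\otimes p\Big).
\end{equation}
\end{enumerate}

\begin{thm}[Preservation of quasiconvexity]\label{thm:main}
Suppose that $F$ satisfies {\rm(F1)--(F4)}, {\rm(F6)}, and either {\rm(F7)} or {\rm(C)}. Let $u\in C(\R^n\times[0,\infty))$ be any viscosity solution of \eqref{E}, \eqref{initial} with the properties \eqref{positive}--\eqref{uc}. If $u_0$ is quasiconvex, then so is $u(\cdot,t)$ for every $t\ge0$.
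\end{thm}

There are two classical ways to prove results of this kind. One is to show that an envelope of the solution is a supersolution and then apply a comparison principle. See \cite{ALL}, and recently \cite{LL}, for convex envelopes, and \cite{CuS,BLS} for convexity of level sets in elliptic problems. The last two papers use concavity under a rescaling of the gradient and Hessian, in the spirit of (C). The proof in \cite{KLM} is of this first type. It approximates the quasiconvex envelope by power convex envelopes and passes to the limit in the nonlocal supersolution inequality. For this it needs a reduction of the class of test functions and a convergence lemma for measures of sublevel sets. It concludes with a comparison principle for unbounded solutions, which in turn rests on a growth estimate.

The other way is to maximize the defect of convexity over triples of points. This is the concavity maximum principle of Korevaar \cite{Ko}; see \cite{Ka} for its level set version. It was carried over to viscosity solutions of singular equations in \cite{GGIS,Ju}. We follow this second way, and take from it the tripling of variables with a quartic penalty. From \cite{KLM} we keep the idea of letting $q\to\infty$, but apply it only to the operator.

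What we add is a level variable $s$, confined by barrier terms to the interval
\[
\max\{u(y_1,t),u(y_2,t)\}<s<H-Ct,
\]
where $y_1,y_2$ are the end points of the segment under consideration. At a maximum point, $s$ strictly separates the values of $u$ at $y_1,y_2$ from its value at the third point. By monotonicity alone, \eqref{E} can then be replaced near all three points by one local equation. The descending ceiling $H-Ct$ provides compactness. Unlike a penalty on $|x|$, it respects translation invariance, so the three gradients are exactly parallel and no error has to be removed by a limit. In this way all the auxiliary results listed above become unnecessary. Apart from standard properties of semijets, the proof quotes only the Crandall--Ishii lemma.

Section~\ref{sec:pre} recalls the notion of solution and that lemma. We derive (C) from (F7) in Section~\ref{sec:concave} and prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:app} checks (C) for some concrete equations.

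\section{Preliminaries}\label{sec:pre}

Let $F_\ast$ and $F^\ast$ be the lower and upper semicontinuous envelopes of $F$. By (F3), they equal $F$ for $p\neq0$ and can be computed with $A$ held fixed. Hence they inherit (F1), (F2) and (F4). From (F1) and (F6) we obtain
\begin{equation}\label{singular}
F^\ast(r,0,Y,A)\le\mu(r)\le F_\ast(r,0,X,A)\qquad\text{if }X\le0\le Y.
\end{equation}
We use the definition of \cite{KLM}.

\begin{defn}[Viscosity solutions]
A continuous function $u$ is a viscosity solution of \eqref{E} if, for each $\varphi\in C^2(\R^n\times(0,\infty))$,
\[
\varphi_t+F_\ast\big(u,\nabla\varphi,\nabla^2\varphi,K\cap\{u(\cdot,t)<u(x,t)\}\big)\le0
\]
at every local maximum point $(x,t)$ of $u-\varphi$, and
\[
\varphi_t+F^\ast\big(u,\nabla\varphi,\nabla^2\varphi,K\cap\{u(\cdot,t)\le u(x,t)\}\big)\ge0
\]
at every local minimum point $(x,t)$ of $u-\varphi$.
\end{defn}

The parabolic semijets and their closures are denoted by $P^{2,\pm}$ and $\ol P^{2,\pm}$. For a local equation, the viscosity inequalities hold for all elements of the closed semijets; see \cite[Sections 2 and 8]{CIL}. The next statement is \cite[Theorem 8.3]{CIL} for three functions, with its free parameter set equal to $1$.

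\begin{lem}[Crandall--Ishii lemma]\label{lem:CI}
For $i=0,1,2$, let $w_i$ be continuous in a neighborhood $N_i$ of $(\hat z_i,\hat t)\in\R^n\times(0,\infty)$. Assume that, for each $R>0$,
\begin{equation}\label{timebound}
\sup\big\{a:(a,p,X)\in P^{2,+}w_i(z,t),\ (z,t)\in N_i,\ |p|+|X|\le R\big\}<\infty.
\end{equation}
Let $\varphi$ be of class $C^2$, and let $\sum_iw_i(z_i,t)-\varphi(z_0,z_1,z_2,t)$ have a local maximum at $(\hat z_0,\hat z_1,\hat z_2,\hat t)$. Evaluate the derivatives of $\varphi$ at this point, and let $B\in\bS^{3n}$ be its spatial Hessian. Then there are $(a_i,\nabla_{z_i}\varphi,X_i)\in\ol P^{2,+}w_i(\hat z_i,\hat t)$ such that
\[
a_0+a_1+a_2=\varphi_t,\qquad -(1+|B|)I\le\diag(X_0,X_1,X_2)\le B+B^2.
\]
\end{lem}

\section{Concavity condition}\label{sec:concave}

\begin{prop}[Limit form of the concavity]\label{prop:concave}
Conditions {\rm(F1)}, {\rm(F3)} and {\rm(F7)} imply {\rm(C)}.
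\end{prop}

\begin{proof}
Fix $s>c_0$, $p\ne0$ and $A\in\cB_K$, and set
\[
f_q(\tau,X)=\tau^\beta F(s\tau^{1/q},\tau^{-\beta}p,\tau^{-\beta}X,A).
\]
Then $f_q\to f$ pointwise as $q\to\infty$. With $k=qs^{q-1}$, the definition of $G_\beta$ gives
\[
\frac1k\,G_\beta(s^q\tau,kp,kX,A)=f_q\Big(\tau,\ X-\frac{q-1}{s\tau}\,p\otimes p\Big).
\]
By (F7), this is concave in $(\tau,X)$ for $\tau\ge(c_0/s)^q$, and $(c_0/s)^q\to0$.

Let $\tau_1\ne\tau_2$, and write $\bar\tau=(\tau_1+\tau_2)/2$, $\bar X=(X_1+X_2)/2$. For large $q$, concavity between the two points $\big(\tau_i,X_i+\frac{q-1}{s\tau_i}p\otimes p\big)$ yields
\[
\frac{f_q(\tau_1,X_1)+f_q(\tau_2,X_2)}2\le f_q\Big(\bar\tau,\ \bar X+\frac{(q-1)d}{s}\,p\otimes p\Big),
\]
where $d=\frac1{2\tau_1}+\frac1{2\tau_2}-\frac1{\bar\tau}>0$. Given $c\in\R$, we have $(q-1)d/s\ge c$ for large $q$. By (F1), the right side is then at most $f_q(\bar\tau,\bar X+c\,p\otimes p)$. Letting $q\to\infty$ proves \eqref{C}. The case $\tau_1=\tau_2$ follows by continuity.
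\end{proof}

Since $f$ is continuous, \eqref{C} with $c=0$ shows that $f$ is concave.

\section{Quasiconvexity preserving}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:concave} we may assume (C). Throughout, $\bar y$ stands for $(y_1+y_2)/2$ and $i\in\{1,2\}$. A closed set containing the midpoint of any two of its points is convex. Thus, if the conclusion fails, there are $y_1^0,y_2^0\in\R^n$, $t_0>0$, $s_0\in\R$ and $\delta>0$ with
\begin{equation}\label{fail}
\max_i u(y_i^0,t_0)<s_0,\qquad u(\bar y^0,t_0)=s_0+2\delta.
\end{equation}

\smallskip\noindent\emph{Step 1. The auxiliary function.}
By \eqref{uc}, there is $\rho>0$ such that $|u(x,t)-u(y,t)|\le\delta$ for $|x-y|\le\rho$. Subdividing longer segments, we get, with $L=\delta/\rho^4$,
\begin{equation}\label{L}
|u(x,t)-u(y,t)|\le\delta+L|x-y|^4\qquad\text{for $x,y\in\R^n$, $t\ge0$}.
\end{equation}
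Let $\psi(x,y_1,y_2)=2L|x-\bar y|^4$, and choose $R$ so that
\begin{equation}\label{R}
1+|\nabla\psi|+|\nabla^2\psi|+|\nabla^2\psi|^2\le R\qquad\text{wherever }L|x-\bar y|^4\le\delta.
\end{equation}
By (F2), there is $M$ with $|F|\le M$ for $0<|p|\le2R$ and $|X|\le2R$. Then also $|\mu|\le M$. Put $C=3M+1$ and $H=s_0+Ct_0+1$. On the set
\[
D=\big\{(x,y_1,y_2,t,s):\ t\ge0,\ \max_iu(y_i,t)<s<H-Ct\big\}
\]
we define
\begin{gather*}
\Phi=u(x,t)-s-\psi(x,y_1,y_2)-\ep Q,\\
Q=\frac1{2(s-u(y_1,t))}+\frac1{2(s-u(y_2,t))}+\frac1{H-Ct-s}.
\end{gather*}
By \eqref{fail}, we can fix $\ep>0$ so small that $\Phi(\bar y^0,y_1^0,y_2^0,t_0,s_0)>\delta$.

In $D$ we have $0<s<H$, $t<H/C$ and $u(y_i,t)<H$, so $y_1,y_2$ are bounded by \eqref{coercive}. Where $\Phi\ge\delta$, \eqref{L} gives
\[
L|x-\bar y|^4+\ep Q\le u(\bar y,t)-s.
\]
The right side is bounded in $D$. Hence $x$ and $Q$ are bounded on $\{\Phi\ge\delta\}$, which is therefore a compact subset of $D$. For $t=0$ the right side is negative, because $u_0$ is quasiconvex. Consequently $\Phi$ attains its maximum at a point $(\hat x,\hat y_1,\hat y_2,\hat t,\hat s)\in D$ with $\hat t>0$.

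We record three facts about this point. Since $\Phi>0$ there,
\begin{equation}\label{separate}
c_0\le u(\hat y_i,\hat t)<\hat s<u(\hat x,\hat t).
\end{equation}
Next, replacing $x$ by $\bar y$ does not increase $\Phi$. By \eqref{L}, this gives $2L|x-\bar y|^4\le\delta+L|x-\bar y|^4$ at the maximum point, so the bound \eqref{R} holds there. Finally, the condition $\partial_s\Phi=0$ reads
\begin{equation}\label{weights}
\frac{\tau_1+\tau_2}2=1+\kappa,\quad\text{where}\quad
\tau_i=\frac{\ep}{(\hat s-u(\hat y_i,\hat t))^2},\quad
\kappa=\frac{\ep}{(H-C\hat t-\hat s)^2}.
\end{equation}

\smallskip\noindent\emph{Step 2. Reduction to a local equation.}
Let $A=K\cap\{u(\cdot,\hat t)<\hat s\}$. As $t\to\hat t$, we have $u(\cdot,t)\to u(\cdot,\hat t)$ uniformly on $K$. So the strict inequalities in \eqref{separate} imply that $u(y,t)<\hat s<u(x,t)$ and
\[
K\cap\{u(\cdot,t)\le u(y,t)\}\subset A\subset K\cap\{u(\cdot,t)<u(x,t)\}
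\]
for $(x,t)$ near $(\hat x,\hat t)$ and $(y,t)$ near $(\hat y_i,\hat t)$. By (F1) and (F4), it follows that, in the viscosity sense,
\begin{align}
u_t+F_\ast(\hat s,\nabla u,\nabla^2u,A)&\le0\qquad\text{near }(\hat x,\hat t),\label{sub}\\
u_t+F^\ast(\hat s,\nabla u,\nabla^2u,A)&\ge0\qquad\text{near }(\hat y_i,\hat t).\notag
\end{align}
Near $(\hat y_i,\hat t)$, let $v=\ep/(\hat s-u)>0$ and $\tau=v^2/\ep$, so that $\tau(\hat y_i,\hat t)=\tau_i$. As $u=\hat s-\ep/v$ is a smooth increasing function of $v$, each $(b,p,Y)\in P^{2,-}v$ gives $\tau^{-1}(b,p,Y-\frac2v\,p\otimes p)\in P^{2,-}u$ at the same point. Hence
\begin{equation}\label{super}
b+\tau F^\ast\Big(\hat s,\ \frac p\tau,\ \frac1\tau\Big(Y-\frac2v\,p\otimes p\Big),\ A\Big)\ge0.
\end{equation}
By semicontinuity, this remains true for $(b,p,Y)\in\ol P^{2,-}v$.

\smallskip\noindent\emph{Step 3. The contradiction.}
With $s=\hat s$ fixed, $\Phi$ takes the form
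\[
u(x,t)-\tfrac12v(y_1,t)-\tfrac12v(y_2,t)-\varphi,\qquad
\varphi=\hat s+\psi+\frac{\ep}{H-Ct-\hat s}.
\]
We apply Lemma~\ref{lem:CI} with $w_0=u$ and $w_1=w_2=-v/2$. Its hypothesis \eqref{timebound} follows from \eqref{sub}, \eqref{super} and (F2). Let $p=\nabla_x\psi=-2\nabla_{y_i}\psi$ and $B=\nabla^2\psi$ at the maximum point. We obtain
\[
(a,p,X)\in\ol P^{2,+}u(\hat x,\hat t),\qquad (b_i,p,Y_i)\in\ol P^{2,-}v(\hat y_i,\hat t)
\]
such that
\begin{gather}
a-\tfrac12(b_1+b_2)=C\kappa,\label{time}\\
-(1+|B|)I\le\diag\big(X,-\tfrac12Y_1,-\tfrac12Y_2\big)\le B+B^2.\label{matrix}
\end{gather}
By \eqref{R} and \eqref{matrix}, $|p|\le R$ and $|X|\le R$. Since $\psi$ depends only on $x-\bar y$, the matrix $B$ annihilates all vectors $(\xi,\xi,\xi)$. Thus \eqref{matrix} also gives $X\le\frac12(Y_1+Y_2)$.

\emph{Case 1: $p\ne0$.} Let $f$ be given by \eqref{f} with $s=\hat s$. By \eqref{sub} and \eqref{super},
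\[
a\le-f(1,X),\qquad -b_i\le f(\tau_i,Y_i-c_i\,p\otimes p),\quad\text{where }c_i=2/v(\hat y_i,\hat t).
\]
Insert these in \eqref{time}. Using \eqref{C} with $c=(c_1+c_2)/2$, \eqref{weights} and then (F1), we get
\[
C\kappa\le f\big(1+\kappa,\tfrac12(Y_1+Y_2)\big)-f(1,X)\le f(1+\kappa,X)-f(1,X).
\]
The difference quotient of the concave function $f(\cdot,X)$ over $[1,1+\kappa]$ is at most the one over $[\frac12,1]$. Therefore
\[
C\le2f(1,X)-2f(\tfrac12,X)=2F(\hat s,p,X,A)-F(\hat s,2p,2X,A)\le3M.
\]

\emph{Case 2: $p=0$.} Then $\hat x=(\hat y_1+\hat y_2)/2$ and $B=0$, so $X\le0\le Y_i$ by \eqref{matrix}. Now \eqref{sub}, \eqref{super} and \eqref{singular} give $a\le-\mu(\hat s)$ and $-b_i\le\tau_i\mu(\hat s)$. By \eqref{time} and \eqref{weights}, $C\kappa\le\kappa\mu(\hat s)$, and so $C\le M$.

Both cases contradict $C=3M+1$.
\end{proof}

The following example plays no role in the proof. It shows that the interval in (F7) cannot be replaced by $[c_0,\infty)$ when $c_0<1$.

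\begin{ex}\label{ex:range}
Let $n=2$, $0<c_0<1$ and $k=(1-c_0)/4$. Take a nonincreasing Lipschitz function $\eta$ with $\eta(r)=k$ for $r\le c_0+2k$ and $\eta(r)=0$ for $r\ge c_0+3k$. Set
\begin{gather*}
F(r,p)=\max\{|p|-\eta(r),0\},\\
u_0=c_0+kg,\qquad g(x)=\max\big\{\min\{|x_1|,1\},\ |x_1|-5,\ 3|x_2|\big\}.
\end{gather*}
Then (F1)--(F4) hold, and (F6) holds with $\mu=0$. Condition (F5) of \cite{KLM} holds too, since $F$ is independent of $X$ and $1$-Lipschitz in $p$. For $\beta$ close to $1$ we have $c_0^{1-\beta}\ge c_0+3k$, and hence $G_\beta=|p|$ for all $r\ge c_0$. So (F7), as printed in \cite{KLM}, is satisfied. The function $u_0$ is Lipschitz and coercive. It is quasiconvex because its sublevel sets are rectangles.

Since $F$ is Lipschitz and nondecreasing in $r$, the classical first order theory (see \cite{CL}) provides a unique uniformly continuous solution $u$, the estimate \eqref{uc}, and comparison in this class. For $\theta\ge0$, the solution of $w_t+\max\{|\nabla w|-\theta,0\}=0$ with Lipschitz initial value $w_0$ is given by the Hopf--Lax formula
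\[
S_\theta[w_0](x,t)=\min_{|y-x|\le t}\{w_0(y)+\theta|x-y|\}.
\]
Comparison gives $S_0[u_0]\le u\le S_k[u_0]$. The lower bound implies \eqref{positive} and \eqref{coercive}. The upper bound, with $y=(0,0)$ and $y=(6,0)$ respectively, implies
\[
u((0,1),1)\le c_0+k,\qquad u((6,0),1)\le c_0+k.
\]
On the other hand, $S_k[\min\{u_0,c_0+2k\}]$ takes its values where $\eta=k$. It therefore solves the same equation as $u$, and lies below $u$. At the midpoint $z=(3,\frac12)$ we get
\[
u(z,1)\ge c_0+k\min_{|y-z|\le1}\big\{\min\{g(y),2\}+|y-z|\big\}>c_0+k,
\]
because $g\ge1$ on this disk and $g(z)=3/2$. Hence $u(\cdot,1)$ is not quasiconvex.
\end{ex}

\section{Applications}\label{sec:app}

Condition (C) can be checked without computing $G_\beta$. We do this for two classes of equations from \cite[Sections 5.1 and 5.2]{KLM}.

\subsection{Geometric equations}
Suppose that $F=F(p,X,A)$ satisfies
\[
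F(\sigma p,\sigma X+c\,p\otimes p,A)=\sigma F(p,X,A)\qquad\text{for $\sigma>0$, $c\in\R$}.
\]
Then $f(\tau,X+c\,p\otimes p)=F(p,X,A)$, so (C) says exactly that $F$ is concave in $X$. This covers anisotropic mean curvature flow with a driving force $a+b\,m(A)$, where $a\in\R$ and $b\ge0$.

\subsection{Equations depending on the unknown}
Let $V$ be continuous, bounded and nondecreasing, and let
\[
F(r,p,X,A)=V(r)+|p|\,m(A)-\tr\Big(\Big(I-\frac{p\otimes p}{|p|^2}\Big)X\Big).
\]
Conditions (F1)--(F4) and (F6) hold, with $\mu=V$. The function $f$ is affine in $(\tau,X)$ and does not change when a multiple of $p\otimes p$ is added to $X$. Thus \eqref{C} is an equality, and Theorem~\ref{thm:main} applies. The further conditions $V\in C^2$, $V''\le0$ on $(0,\infty)$ and $V(0)\ge0$, used in \cite{KLM} to verify (F7), can therefore be dropped.

\end{document}
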